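\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newcommand{\Dc}{D_{\mathrm{crit}}}
\newcommand{\tm}{\tau_{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Unilateral regulation has a sharp Turing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a reaction-diffusion system with the nonsmooth source $\tau v^-$ undergoes the Turing instability. For general activator-inhibitor kinetics on a bounded domain of dimension at most three, a single critical ratio of diffusions separates nonlinear exponential stability from nonlinear instability. It is given by a Rayleigh quotient over nonnegative functions. The same ratio governs every $\varepsilon$-approximation of the source, for perturbations above a fixed multiple of $\varepsilon$. Vejchodsk\'y, Jaro\v{s}, Ku\v{c}era and Ryb\'a\v{r} conjectured that this ratio equals that of the linear term $-\tau v$. We prove that it is strictly smaller on every domain. The gap is uniform on convex domains, whereas the supremum over all planar domains is exactly the conjectured value. In their case study the critical ratio lies between $0.67$ and $0.685$, and not at $0.71$.
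\end{abstract}

\maketitle

\section{Introduction}

Turing's mechanism \cite{Turing} is a standard explanation of spots and stripes in developing tissues \cite{Murray}. One of its weaknesses is that the activator has to diffuse considerably more slowly than the inhibitor. This requirement can be relaxed by a source of the inhibitor which switches on only at low concentrations.

We study the system
\begin{equation}\label{eq:sys}
 u_t=d_1\Delta u+f(u,v),\qquad
 v_t=d_2\Delta v+g(u,v)+\hat g(v)\quad\text{in }\Omega
\end{equation}
with homogeneous Neumann boundary conditions. Here $\Omega\subset\R^n$, $n\le3$, is a bounded Lipschitz domain, and $f,g\in C^2$ vanish at the origin. The basic \emph{unilateral term} is $\hat g(v)=\tau v^-$, where $v^-=\max\{-v,0\}$ and $\tau>0$. The zero solution is then called the \emph{ground state}. The \emph{Turing instability} occurs if it is stable under spatially constant perturbations, but not under general ones. Since $v^-$ has a corner at the ground state, this cannot be decided by linearisation.

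Our starting point is the numerical study \cite{VJKR} of one particular kinetics. It found that the source $\tau v^-$ produces irregular patterns, and that it produces them for larger ratios $D=d_1/d_2$ than the classical system with $\hat g\equiv0$. Its authors put forward the hypothesis that $\tau v^-$ and the linear term $-\tau v$ have the same critical ratio. They also observed that smooth approximations of $\tau v^-$ have widely different critical ratios, and yet behave alike once the perturbations exceed some minimal size. They left the explanation of this effect open.

Rigorous work on unilateral terms has concentrated on stationary solutions. Bifurcation was studied in \cite{EK}. Ku\v{c}era and Navr\'atil \cite{KN} characterised the largest eigenvalue of a positively homogeneous operator variationally. In this way they obtained critical points, and in some cases bifurcation, outside the classical Turing region. Fencl and Ku\v{c}era \cite{FK} showed that unilateral terms for the activator have the opposite effect. For obstacles described by variational inequalities, a variational approach to bifurcation is given in \cite{EKV}, and sufficient conditions for instability in \cite{KV,Vath}. To our knowledge, the stability boundary of \eqref{eq:sys} has not been determined.

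Our goal is to find this boundary for general kinetics. We prove that it is a single number $\Dc(\Omega)$, and that this number also governs the approximations of $\tau v^-$ (Theorem~\ref{th:main}). We then settle the hypothesis of \cite{VJKR} (Lemma~\ref{le:crit} and Theorems~\ref{th:convex}--\ref{th:case}).

The proofs use the skew-gradient structure \cite{Yanagida} of the leading part of \eqref{eq:sys}. Our Lyapunov functional follows the mixed potential construction of Brayton and Moser \cite{BM}; see \cite{JK} for a Lyapunov functional of a smooth activator-inhibitor model. The resulting criterion is a copositivity condition, as for symmetric threshold-linear networks \cite{HSS}. The full system \eqref{eq:sys} need not have any gradient structure. We handle it by a one-parameter family of functionals, which first shows that the growth rate is a real eigenvalue and then provides cones that survive perturbations.

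Section~\ref{se:stab} defines the critical ratio, proves that it is sharp, and treats pattern formation by saturating sources. Section~\ref{se:domain} studies its dependence on the domain and returns to the example of \cite{VJKR}. Section~\ref{se:concl} collects the conclusions.

\section{Stability with the nonsmooth unilateral term}\label{se:stab}

{\bf Kinetics.}
Let $B=(b_{ij})$ be the Jacobi matrix of $(f,g)$ at zero. Put $a=b_{11}$, $b=-b_{22}$ and $c=-b_{12}b_{21}$. We always assume
\begin{equation}\label{eq:ass}
 0<a<b,\qquad c>ab,\qquad 0<\tau<\tm:=c/a-b .
\end{equation}
The first two conditions say that $u$ is an activator, $\operatorname{tr}B<0$ and $\det B>0$. The third says that the determinant stays positive in the half-plane $v<0$. Multiplying $u$ by a nonzero constant, we may assume $b_{12}=-b_{21}=\sqrt c$. We fix $d_2$ and vary $d_1=Dd_2$.

{\bf Unilateral term.}
We allow any locally Lipschitz $\hat g$ with
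\begin{equation}\label{eq:ghat}
 |\hat g(v)-\tau v^-|\le\varepsilon+C_0v^2\qquad\text{for }|v|\le1,
\end{equation}
where $C_0$ is fixed and $0\le\varepsilon\le1$. The case $\varepsilon=0$ includes $\tau v^-$ and the saturating source $\tau(1-e^{-v^-})$. The case $\varepsilon>0$ includes all five approximations (b)--(f) of \cite{VJKR}.

{\bf Linear thresholds.}
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2$. Let $0=\kappa_0<\kappa_1\le\dots$ be the Neumann eigenvalues of $-\Delta$, let $e_j$ be orthonormal eigenfunctions, and put $w_j=\ip{w}{e_j}$. For the linear term $-sv$ with $0\le s<\tm$, the critical ratio on $\Omega$ is
\[
 D_s(\Omega)=\max_{j\ge1}\frac1{d_2\kappa_j}\Big(a-\frac{c}{b+s+d_2\kappa_j}\Big).
\]
Maximising over all $\kappa>0$ instead gives the value used in \cite{VJKR},
\begin{equation}\label{eq:Dstar}
 D_s^*=\frac{a^2}{\big(\sqrt c+\sqrt{c-a(b+s)}\big)^2}\ \ge\ D_s(\Omega).
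\end{equation}

{\bf Unilateral threshold.}
Define
\[
 H(\kappa)=c-(a-d_1\kappa)(b+d_2\kappa),\qquad
 K(\kappa)=\frac{a-d_1\kappa}{H(\kappa)} .
\]
Note that $K(0)=1/\tm$. All $H(\kappa_j)$ are positive exactly when $D>D_0(\Omega)$. For such $D$ put
\begin{equation}\label{eq:Lambda}
 \Lambda(D)=\sup\Big\{\sum_{j\ge0}K(\kappa_j)w_j^2:\ w\ge0,\ \|w\|=1\Big\},
\end{equation}
and put $\Lambda(D)=\infty$ otherwise.

\begin{lemma}\label{le:crit}
The equation $\tau\Lambda(D)=1$ has a unique solution $\Dc=\Dc(\Omega)$. We have $\tau\Lambda>1$ for $D<\Dc$ and $\tau\Lambda<1$ for $D>\Dc$. Moreover,
\begin{equation}\label{eq:strict}
 D_0(\Omega)<\Dc(\Omega)<D_\tau(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $D>D_0(\Omega)$. Since $K(\kappa_j)\to0$, the form in \eqref{eq:Lambda} is weakly continuous on the unit ball. As $\Lambda\ge K(0)>0$, the supremum is attained. The identity $\partial K/\partial d_1=-c\kappa/H^2$ shows that $\Lambda$ is continuous and nonincreasing.

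All $K(\kappa_i)$ are at least $-1/b$, and some $K(\kappa_j)$ tends to $+\infty$ as $D\downarrow D_0(\Omega)$. Testing with the positive part of $e_j$ gives $\Lambda\to\infty$. At $D=D_\tau(\Omega)$ we have $\tau K(\kappa_j)\le1$ for all $j$, with strict inequality for $j=0$. A nonnegative maximiser has $w_0\ne0$, so $\tau\Lambda<1$ there.

Finally, if $\tau\Lambda(D)=1$, then a maximiser is nonconstant, and hence $\Lambda(D')>\Lambda(D)$ for all $D'<D$. This gives uniqueness.
\end{proof}

\subsection{{\bf Stability for the system without higher order terms}}

Write $U=(u,v)$ and consider
\begin{equation}\label{eq:hom}
 U'=F(U):=\big(d_1\Delta u+au+\sqrt c\,v,\ \ d_2\Delta v-\sqrt c\,u-bv+\tau v^-\big)
\end{equation}
in $\cH=L^2(\Omega)^2$. Let $X\subset\cH$ be the domain of the Neumann Laplacian. The reaction terms are globally Lipschitz, so \eqref{eq:hom} generates a positively homogeneous semiflow $S(t)$. Its orbits are $C^1$ in $\cH$ and continuous in $X$ for $t>0$, and up to $t=0$ if they start in $X$; see \cite{Henry,CH}.

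Put $\gamma=(a+b)/2$, $\nu=(b-a)/2>0$ and $E(u,v)=(u,-v)$. Since $v^-$ is nonincreasing, $Z=U-\tilde U$ satisfies
\begin{equation}\label{eq:mono}
 \ip{F(U)-F(\tilde U)}{Z}\le\gamma\ip{EZ}{Z}-\nu\|Z\|^2\le a\|Z\|^2 .
\end{equation}
For $U\in X$ define
\[
 L_\lambda(U)=\|F(U)-\lambda U\|^2-\gamma\ip{F(U)-\lambda U}{EU}.
\]
This is a quadratic polynomial in $\lambda$ with leading coefficient $\|U\|^2$. Completing the square gives
\begin{equation}\label{eq:lower}
 -L_\lambda(U)\le\tfrac14\gamma^2\|U\|^2 .
\end{equation}

\begin{lemma}\label{le:lyap}
Let $\lambda\ge0$ and $W(t)=e^{-\lambda t}S(t)U$. For $0<s<t$, and also for $s=0$ if $U\in X$,
\[
 L_\lambda(W(t))+2(\nu+\lambda)\int_s^t\|W'\|^2\le L_\lambda(W(s)).
\]
In particular, $L_\lambda(S(t)U)\le e^{2\lambda(t-s)}L_\lambda(S(s)U)$.
\end{lemma}

\begin{proof}
By homogeneity, $W'=F(W)-\lambda W$. Apply \eqref{eq:mono} to $W(\cdot+h)$ and $W$, integrate, divide by $h^2$, and let $h\to0$. This gives
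\[
 \|W'(t)\|^2-\|W'(s)\|^2\le2\int_s^t\big(\gamma\ip{EW'}{W'}-(\nu+\lambda)\|W'\|^2\big).
\]
On the other hand,
\begin{multline}\label{eq:P}
 P(U):=\ip{F(U)}{EU}=a\|u\|^2-d_1\|\nabla u\|^2+2\sqrt c\,\ip uv\\
 +b\|v\|^2+d_2\|\nabla v\|^2+\tau\|v^-\|^2
\end{multline}
has gradient $2EF(U)$. Hence the time derivative of $\ip{F(W)-\lambda W}{EW}$ is $2\ip{EW'}{W'}$. Integrate this identity, multiply it by $\gamma$, and subtract.
\end{proof}

To work in $\cH$ rather than in $X$, we use the averages
\[
 V_\lambda(U)=\int_1^2L_\lambda(S(t)U)\,dt,\qquad N(U)=\int_1^2\|S(t)U\|^2\,dt .
\]
By \eqref{eq:mono}, the difference $Z$ of two solutions satisfies $\|Z(t)\|\le e^{at}\|Z(0)\|$. It solves two heat equations with forcing of norm at most $C\|Z\|$. Testing them with $Z$ and with $tZ'$ gives $\int_1^2\|Z'\|^2\le C\|Z(0)\|^2$. Therefore, uniformly for $0\le\lambda\le a$,
\begin{equation}\label{eq:lip}
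 |V_\lambda(U)-V_\lambda(\tilde U)|+|N(U)-N(\tilde U)|
 \le C(\|U\|+\|\tilde U\|)\|U-\tilde U\|.
\end{equation}

The \emph{growth rate} $\sigma\le a$ is the infimum of all $\lambda$ for which there is $C$ with $\|S(t)U\|\le Ce^{\lambda t}\|U\|$ for all $t\ge0$ and $U\in\cH$. We call $\lambda\in\R$ an \emph{eigenvalue} if $F(\Phi)=\lambda\Phi$ for some $\Phi\ne0$. In that case $S(t)\Phi=e^{\lambda t}\Phi$, so $\lambda\le\sigma$.

\begin{lemma}\label{le:eig}
If $\sigma\ge0$, then $\sigma$ is an eigenvalue.
\end{lemma}

\begin{proof}
Suppose that it is not. The Laplacian is closed and $X$ is compactly embedded in $\cH$. Hence there is $\delta>0$ with $\|F(U)-\sigma U\|\ge\delta\|U\|$ on $X$. Thus every $W(t)=e^{-\sigma t}S(t)U$ satisfies $\|W'\|\ge\delta\|W\|$.

Assume first that $L_\sigma(U)<0$ for some $U\in X$. By Lemma~\ref{le:lyap} and \eqref{eq:lower}, the function $\ell(t)=-L_\sigma(W(t))$ satisfies
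\[
 \ell(t)\ge\ell(0)+\frac{8\nu\delta^2}{\gamma^2}\int_0^t\ell .
\]
So $\ell$ grows exponentially, and by \eqref{eq:lower} so does $\|W\|$. This contradicts the definition of $\sigma$.

Hence $L_\sigma\ge0$ on $X$. Lemma~\ref{le:lyap} and \eqref{eq:lip} now give
\[
 2\nu\delta^2\int_2^\infty\|W\|^2\le V_\sigma(U)\le C\|U\|^2\qquad\text{for all }U\in\cH .
\]
So there is $T_1$, independent of $U$, such that $\|W(t)\|\le\|U\|/2$ for some $t\in[2,T_1]$. By iteration, $W$ decays exponentially, uniformly in $U$. This again contradicts the definition of $\sigma$.
\end{proof}

\begin{lemma}\label{le:sign}
We have $\sigma<0$ for $D>\Dc$, and $\sigma>0$ for $D<\Dc$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ put
\[
 p_\lambda=a-\lambda-d_1\kappa,\quad q_\lambda=b+\lambda+d_2\kappa,\quad
 H_\lambda=c-p_\lambda q_\lambda,\quad K_\lambda=p_\lambda/H_\lambda .
\]
Since $q_\lambda>p_\lambda$, the function $H_\lambda$ increases with $\lambda$. Call $\lambda$ admissible if all $H_\lambda(\kappa_j)$ are positive. For such $\lambda$, regard $K_\lambda$ as the compact operator multiplying $w_j$ by $K_\lambda(\kappa_j)$. Solving mode by mode, we see that $F(u,v)=\lambda(u,v)$ is equivalent to
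\[
 u_j=\sqrt c\,\tau w_j/H_\lambda(\kappa_j),\qquad v=-\tau K_\lambda w,\qquad w=v^- .
\]
The first two formulas define an element of $X$ for every $w\in L^2$. Thus an admissible $\lambda$ is an eigenvalue if and only if
\begin{equation}\label{eq:pareto}
 w=\tau(K_\lambda w)^+\quad\text{for some }w\ne0 .
\end{equation}

Let $D>\Dc$. Then every $\lambda\ge0$ is admissible. We claim that $(1+\lambda/b)K_\lambda\le K_0$ at every $\kappa_j$. This is clear if $p_\lambda<0<p_0$. Otherwise $p_0p_\lambda\ge0$, and the claim follows from $p_\lambda<b$ and the identity
\[
 H_0H_\lambda\Big(K_0-\big(1+\tfrac\lambda b\big)K_\lambda\Big)
 =\frac\lambda b\big(c(b-p_\lambda)+p_0p_\lambda d_2\kappa\big).
\]
Now \eqref{eq:pareto} would imply $\|w\|^2=\tau\ip{K_\lambda w}{w}\le\tau\Lambda\|w\|^2<\|w\|^2$. So there is no nonnegative eigenvalue, and $\sigma<0$ by Lemma~\ref{le:eig}.

Let $D<\Dc$. For admissible $\lambda$, define $\Lambda_\lambda$ by \eqref{eq:Lambda} with $K_\lambda$ in place of $K$. It is continuous in $\lambda$, and $\Lambda_a\le0$. If $0$ is admissible, then $\tau\Lambda_0>1$. If not, the admissible set is an interval $(\lambda_0,\infty)$ with $0\le\lambda_0<a$, and $\Lambda_\lambda\to\infty$ as $\lambda\downarrow\lambda_0$, exactly as in Lemma~\ref{le:crit}. In both cases $\tau\Lambda_\lambda=1$ for some admissible $\lambda>0$.

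Let $w$ be a maximiser for this $\lambda$. The form $\|z\|^2-\tau\ip{K_\lambda z}{z}$ is nonnegative for $z\ge0$ and vanishes at $w$. Hence the function $w-\tau K_\lambda w$ is nonnegative and orthogonal to $w$. This is \eqref{eq:pareto}, so $\sigma\ge\lambda>0$.
\end{proof}

\subsection{{\bf Turing instability for the source and its approximations}}

We return to \eqref{eq:sys}. Its mild solutions with bounded initial data exist as long as they stay bounded. By a cone we mean a set invariant under multiplication by positive numbers.

\begin{theorem}\label{th:main}
Assume \eqref{eq:ass}, and let $D\ne\Dc(\Omega)$. There are $C,\rho,\omega>0$, independent of $\varepsilon$ and of the choice of $\hat g$ in \eqref{eq:ghat}, with the following properties.
\begin{enumerate}
\item[(i)] If $D>\Dc$, every solution of \eqref{eq:sys} with $\|U(0)\|_\infty+\varepsilon\le\rho$ is global and satisfies
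\[
 \|U(t)\|_\infty\le C\big(e^{-\omega t}\|U(0)\|_\infty+\varepsilon\big).
\]
\item[(ii)] If $D<\Dc$, there is a nonempty open cone $\cC\subset\cH\setminus\{0\}$, independent of $\hat g$, such that every solution with $U(0)\in\cC\cap L^\infty$ and $\|U(0)\|\ge\varepsilon/\rho$ satisfies
\[
 \|U(t)\|_\infty>\rho\quad\text{for some }t\le C\big(1+\big|\log\|U(0)\|\big|\big).
\]
\end{enumerate}
\end{theorem}

Spatially constant solutions do not depend on $D$. So for $\varepsilon=0$, part (i) also gives stability under constant perturbations for every $D$. Thus the Turing instability occurs for all $D<\Dc$ and for no $D>\Dc$.

\begin{proof}
\emph{Step 1: comparison with \eqref{eq:hom}.}
While $|U|\le1$, system \eqref{eq:sys} reads $U'=F(U)+R$ with $|R|\le C(\varepsilon+|U|^2)$ pointwise. Fix $T\ge2$ and write $U_k=U(kT)$, $x_k=\|U_k\|$, $y_k=\|U_k\|_\infty$. Suppose that $y_k+\varepsilon$ is below a small constant depending on $T$. By Duhamel's formula and Gronwall's lemma, the solution then exists on $[kT,(k+1)T]$ and satisfies there
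\begin{equation}\label{eq:between}
 \|U(t)\|\le C_T(x_k+\varepsilon),\qquad \|U(t)\|_\infty\le C_T(y_k+\varepsilon).
\end{equation}
In particular $\|R\|\le C_T(\varepsilon+y_kx_k)$. On bounded time intervals the heat semigroup maps $L^2$ to $L^\infty$ with norm $O(t^{-n/4})$, which is integrable. The same two tools therefore give
\begin{equation}\label{eq:step}
 \|U_{k+1}-S(T)U_k\|\le C_T(\varepsilon+y_kx_k),\qquad y_{k+1}\le C_T(x_k+\varepsilon).
\end{equation}

\emph{Step 2: proof of \textup{(i)}.}
By Lemma~\ref{le:sign} we can choose $T$ with $\|S(T)U\|\le\|U\|/4$ for all $U$. As long as Step~1 applies and $C_Ty_k\le1/4$, we get $x_{k+1}\le x_k/2+C_T\varepsilon$. Hence $x_k\le2^{-k}x_0+2C_T\varepsilon$. If $\rho$ is small, the second bound in \eqref{eq:step} keeps $y_k$ small for all $k$, by induction. Together with \eqref{eq:between}, this proves (i).

\emph{Step 3: a family of cones.}
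Let $D<\Dc$, so that $\sigma>0$. Put $\mu=\sigma/2$ and $\vartheta=\sigma^2/(32\gamma^2)<1$. For $\sigma/8\le r\le\sigma/4$ let
\[
 \cC_r=\big\{U\ne0:\ V_{\mu-r}(U)\le0,\ V_{\mu+r}(U)\le0,\ N(U)\ge\vartheta\|U\|^2\big\}.
\]
Let $\cC$ be the interior of $\cC_{\sigma/4}$. By Lemma~\ref{le:eig} there is $\Phi\ne0$ with $F(\Phi)=\sigma\Phi$. Inequality \eqref{eq:mono} gives $\gamma\ip{E\Phi}{\Phi}\ge(\nu+\sigma)\|\Phi\|^2$, and therefore
\begin{equation}\label{eq:Phi}
 L_\lambda(\Phi)\le-(\sigma-\lambda)(\nu+\lambda)\|\Phi\|^2<0\qquad\text{for }0\le\lambda<\sigma .
\end{equation}
Also $N(\Phi)\ge\|\Phi\|^2$. So $\Phi\in\cC$ by \eqref{eq:lip}.

Let $U\in\cC_r$. As $V_\lambda(U)$ is quadratic in $\lambda$ with leading coefficient $N(U)$, we have $V_\mu(U)\le-r^2\vartheta\|U\|^2$. Lemma~\ref{le:lyap} and \eqref{eq:lower} yield
\[
 \tfrac14\gamma^2\|S(T)U\|^2\ge e^{2\mu(T-2)}r^2\vartheta\|U\|^2 .
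\]
Fix $T\ge2$, independent of $U$ and $r$, so that $Y=S(T)U$ satisfies $\|Y\|\ge3\|U\|$.

Each of the two functions $L_{\mu\pm r}(S(t)U)$ is nonpositive at some time in $[1,2]$, and hence at all $t\ge2$. Using the quadratic dependence on $\lambda$ again, we obtain
\begin{equation}\label{eq:inner}
 L_{\mu\pm r'}(S(t)U)\le-(r^2-r'^2)\|S(t)U\|^2\qquad(t\ge2,\ 0\le r'\le r).
\end{equation}
The case $r'=0$, Lemma~\ref{le:lyap} and \eqref{eq:lower} give $\frac14\gamma^2\|S(t)Y\|^2\ge r^2\|Y\|^2$ for $t\ge0$. Consequently
\[
 N(Y)\ge2\vartheta\|Y\|^2,\qquad V_{\mu\pm r'}(Y)\le-2\vartheta(r^2-r'^2)\|Y\|^2 .
\]
By \eqref{eq:lip}, there are constants $\eta_0\in(0,1)$ and $C_1$ with the following property. If $U\in\cC_r$, $0\le\eta\le\eta_0$ and $r'^2:=r^2-C_1\eta\ge(\sigma/8)^2$, then
\begin{equation}\label{eq:cone}
 \|\tilde Y-S(T)U\|\le\eta\|U\|\quad\Longrightarrow\quad
 \tilde Y\in\cC_{r'}\ \text{ and }\ \|\tilde Y\|\ge2\|U\|.
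\end{equation}

\emph{Step 4: proof of \textup{(ii)}.}
Let $U_0\in\cC$ and $\varepsilon\le\rho x_0$, with $\rho\le1$ small. Suppose that $y_0,\dots,y_k\le\rho$. Then $\varepsilon\le|\Omega|^{1/2}\rho^2$, so Step~1 applies. The relative errors in \eqref{eq:step} are $\eta_j=C_T(\varepsilon/x_j+y_j)$. Put $r_j^2=(\sigma/4)^2-C_1\sum_{i<j}\eta_i$.

Assume inductively that $U_k\in\cC_{r_k}$ and that $x_{j+1}\ge2x_j$ for $j<k$. Then
\[
 \sum_{j\le k}\frac{\varepsilon}{x_j}\le2\rho,\qquad
 \sum_{j\le k}y_j\le\rho+2C_T\sum_{j<k}x_j\le\rho+2C_Tx_k\le\big(1+2C_T|\Omega|^{1/2}\big)\rho .
\]
So $\sum_{j\le k}\eta_j\le C\rho$ with $C$ independent of $k$. If $\rho$ is small, \eqref{eq:cone} applies and gives $U_{k+1}\in\cC_{r_{k+1}}$ and $x_{k+1}\ge2x_k$. Thus $x_k$ at least doubles at each step until $y_k>\rho$. Since $x_k\le|\Omega|^{1/2}y_k$, this happens within $C(1+|\log x_0|)$ steps.
\end{proof}

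\subsection{{\bf Patterns for saturating sources}}

If the source saturates and is the only nonlinearity, then $\Dc$ is also the global threshold for pattern formation. The next theorem applies, for example, to $\hat g(v)=\tau(1-e^{-v^-})$.

\begin{theorem}\label{th:sat}
Let $f,g$ be linear and $D>D_0(\Omega)$. Let $\hat g$ be bounded, Lipschitz and nonincreasing, let $0\le\hat g(v)\le\tau v^-$, and let \eqref{eq:ghat} hold with $\varepsilon=0$. Then every solution approaches the set of stationary solutions in $H^1$. If $D>\Dc$, every solution tends to zero. If $D<\Dc$, there are solutions with initial data arbitrarily small in $X$ all of whose limit points are nonconstant stationary solutions.
\end{theorem}

\begin{proof}
Let $\hat F$ be the right-hand side of \eqref{eq:sys}. Define $\hat P$ by replacing $\tau\|v^-\|^2$ in \eqref{eq:P} with $2\int_\Omega\int_v^0\hat g(s)\,ds\,dx$, and put $\hat L=\|\hat F\|^2-\gamma\hat P$. The proof of Lemma~\ref{le:lyap} with $\lambda=0$ does not use homogeneity. It gives
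\[
 \hat L(U(t))+2\nu\int_s^t\|U'\|^2\le\hat L(U(s)).
\]
Since $D>D_0(\Omega)$, the linear part generates an exponentially stable analytic semigroup. As $\hat g$ is bounded, Duhamel's formula bounds $U(t)$, $t\ge1$, in the domain of $(1-\Delta)^{3/4}$. So the orbit is precompact in $H^1$, $\hat L$ is bounded below on it, and $\int_1^\infty\|U'\|^2<\infty$. By continuous dependence, every limit point is stationary.

For a nonzero stationary solution, $w=\hat g(v)\ge0$ is nonzero and $v=-K_0w$. Hence
\[
 \tau\ip{K_0w}{w}=\ip{\tau v^-}{w}\ge\|w\|^2 .
\]
This forces $\tau\Lambda\ge1$. It also excludes constant $w$, since $\tau K(0)<1$.

Finally, let $D<\Dc$. By dominated convergence and \eqref{eq:Phi}, we have $s^{-2}\hat L(s\Phi)\to L_0(\Phi)<0$ as $s\downarrow0$. For small $s$, each limit point $U_\infty$ of the solution starting at $s\Phi$ satisfies $-\gamma\hat P(U_\infty)\le\hat L(s\Phi)<0$. So it is nonzero, and therefore nonconstant.
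\end{proof}

\section{The critical ratio and its dependence on the domain}\label{se:domain}

By Theorem~\ref{th:main} and \eqref{eq:strict}, the hypothesis of \cite{VJKR} fails on every domain. One could still expect $\Dc(\Omega)$ to approach $D_\tau^*$ on large domains. We show that this depends on their shape.

It is convenient to write $D=D_s^*$ with $0<s<\tm$. By the definition of $D_s^*$, there is $\kappa_c>0$ such that
\begin{equation}\label{eq:square}
 H(\kappa)=d_1d_2(\kappa-\kappa_c)^2+s(a-d_1\kappa).
\end{equation}
Thus $H>0$ for $\kappa<a/d_1$, while $H\ge c$ for $\kappa\ge a/d_1$ by definition. With $y=\kappa/\kappa_c$ we get
\begin{equation}\label{eq:Kid}
 \frac1s-K(\kappa)=\frac{d_1d_2(\kappa-\kappa_c)^2}{sH(\kappa)}
 =\Big(\frac1s-\frac1{\tm}\Big)(1-y)^2\frac{H(0)}{H(\kappa)} .
\end{equation}
Formula \eqref{eq:square} also gives $H(\kappa)\le H(0)\max\{(1-y)^2,1\}$. Therefore
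\begin{equation}\label{eq:Kbound}
 K(\kappa)\le\frac1s-\Big(\frac1s-\frac1{\tm}\Big)\min\{(1-y)^2,1\}.
\end{equation}

\subsection{{\bf Convex domains keep a uniform gap}}

\begin{theorem}\label{th:convex}
For every bounded convex domain $\Omega\subset\R^n$,
\[
 \Dc(\Omega)\le D_s^*<D_\tau^*,\quad\text{where}\quad
 s=\frac{\tau}{1+m(1-\tau/\tm)},\quad m=\frac2n\,e^{-1-n/2}.
\]
\end{theorem}

\begin{proof}
On a convex domain, the Li--Yau inequality for the Neumann heat semigroup implies
\[
 \Delta e^{t\Delta}w+\frac n{2t}\,e^{t\Delta}w\ge0\qquad\text{for }w\ge0,\ t>0 .
\]
See \cite{LY} for smooth boundaries. The general case follows from \cite[Theorem~1.1]{GM}, because a convex body is an $\mathrm{RCD}^*(0,n)$ space. Take the inner product with $w$ and choose $t=(1+n/2)/\kappa_c$. With $y_j=\kappa_j/\kappa_c$ we obtain
\[
 \sum_j\psi(y_j)w_j^2\ge0,\qquad \psi(y)=\big(1-(1+2/n)y\big)e^{-(1+n/2)y}.
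\]
Here $\psi\le\psi(0)=1$, $\psi(1)=-m$, and $\psi'(y)=-(1-y)\theta(y)$ with a positive decreasing $\theta$. Hence
\[
 \frac{\psi(y)+m}{(1-y)^2}=\int_0^1r\,\theta(1-r+ry)\,dr
\]
is largest at $y=0$. It follows that $\psi(y)+m\le(1+m)\min\{(1-y)^2,1\}$. So every $w\ge0$ with $\|w\|=1$ satisfies
\[
 \sum_j\min\{(1-y_j)^2,1\}\,w_j^2\ge\frac m{1+m}.
\]
By \eqref{eq:Kbound}, $\Lambda(D_s^*)\le(1/s+m/\tm)/(1+m)=1/\tau$.
\end{proof}

\subsection{{\bf The linear term gives the supremum over all domains}}

The gap closes on thin horns. Their Neumann spectrum is known to be governed by a one-dimensional operator, cf.\ \cite{DS}.

\begin{theorem}\label{th:sup}
For $n=2$ and $n=3$, the supremum of $\Dc(\Omega)$ over all bounded Lipschitz domains equals $D_\tau^*$. It is not attained.
\end{theorem}

\begin{proof}
By \eqref{eq:strict}, it suffices to find for each $0<s<\tau$ a domain with $\tau\Lambda(D_s^*)>1$. We take $n=2$; for $n=3$ use the product with an interval. Put $\beta=\sqrt{\kappa_c}$, $\chi(x_1)=\sin^2(\pi x_1/\ell)$, and
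\[
 \Omega=\{0<x_1<\ell,\ |x_2|<he^{2\beta x_1}\},\qquad w=e^{-\beta x_1}\chi(x_1)\ge0 .
\]
The vector field $w'(x_1)\,(1,2\beta x_2)$ is tangent to the lateral boundary and vanishes at both ends. Its divergence is $w''+2\beta w'=e^{-\beta x_1}\chi''-\kappa_cw$. So for $\varphi\in H^1(\Omega)$,
\[
 \ip{\nabla w}{\nabla\varphi}-\kappa_c\ip w\varphi
 =-\ip{e^{-\beta x_1}\chi''}{\varphi}-2\beta\ip{x_2w'}{\partial_2\varphi}.
\]
The ratio $\|e^{-\beta x_1}\chi''\|/\|w\|$ is $O(\ell^{-2})$, independently of $h$. For fixed $\ell$, the ratio $\|x_2w'\|/\|w\|$ is $O(h)$. Given $\eta>0$, choose $\ell$ large and then $h$ small, so that the right-hand side is at most $\eta\|w\|\,\|\varphi\|_{H^1}$ in modulus. By duality,
\[
 \sum_j\frac{(\kappa_j-\kappa_c)^2}{1+\kappa_j}\,w_j^2\le\eta^2\|w\|^2 .
\]
The function $(1+\kappa)/H(\kappa)$ is bounded on $[0,\infty)$. Hence \eqref{eq:Kid} gives $\Lambda\ge1/s-C\eta^2$, with $C$ independent of the domain. This exceeds $1/\tau$ for small $\eta$.
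\end{proof}

\subsection{{\bf Case study: The coat pattern model}}

The kinetics used in \cite{VJKR} comes from \cite{BVAM}. It reads
\[
 f=au+v-r_2uv-ar_3uv^2,\qquad g=-au-bv+r_2uv+ar_3uv^2,
\]
with
\begin{equation}\label{eq:par}
 a=c=0.899,\qquad b=0.91,\qquad d_2=6,\qquad \tau=0.075 .
\end{equation}
The coefficients $r_2,r_3$ do not affect $\Dc$. Here $\tm=0.09$ and $D_0^*\approx0.532$, and the hypothesis predicts the critical ratio $D_\tau^*\approx0.714$. Theorem~\ref{th:convex} gives $\Dc<0.706$ on all convex planar domains. On the square used in \cite{VJKR} we can say more. All numbers below are values of explicit formulas.

\begin{theorem}\label{th:case}
For the parameters \eqref{eq:par}, every rectangle satisfies $\Dc\le0.685$. For $\Omega=(-100,100)^2$ we have
\[
 0.67<\Dc\le0.685 .
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.}
Let $D=0.67$, $\xi=\pi(x_1+100)/200$ and $\zeta=\pi(x_2+100)/200$. We test \eqref{eq:Lambda} with a nearly hexagonal array of spots,
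\begin{align*}
 w&=\big(\tfrac32+\cos10\xi+2\cos5\xi\cos9\zeta\big)^2\\
  &=\tfrac{15}4+4\cos10\xi+8\cos5\xi\cos9\zeta+2\cos15\xi\cos9\zeta\\
  &\qquad+\cos18\zeta+\tfrac12\cos20\xi+\cos10\xi\cos18\zeta .
\end{align*}
The seven terms are orthogonal eigenfunctions. In the order written, they have the following data.
\[
\begin{array}{c|ccccccc}
 (200/\pi)^2\kappa&0&100&106&306&324&400&424\\ \hline
 \text{mean square}&225/16&8&16&1&1/2&1/8&1/4\\
 K(\kappa)\ge&100/9&15.15&15.26&6.81&5.99&3.47&2.92
\end{array}
\]
Hence $\sum K(\kappa_j)w_j^2>532.57\,|\Omega|$, whereas $\|w\|^2/\tau=532.5\,|\Omega|$. Thus $\tau\Lambda>1$.

\emph{Upper bound.}
Extend $w\ge0$ from the rectangle to a torus by even reflections. Let $\mathsf T$ be the translation by a vector $h$, and put $z=(w-\mathsf Tw)^+$. Since $z\le w$, we have $w-\mathsf Tz\ge w-\mathsf Tw$. Hence $\|w-\mathsf Tz\|\ge\|z\|=\|\mathsf Tz\|$. Expanding the square, we find
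\[
 \|w\|^2\ge2\ip{w}{\mathsf Tz}\ge2\ip{w}{\mathsf Tw}-2\ip{w}{\mathsf T^2w}.
\]
This is a version of Horn's copositive form \cite{HN}. Averaging over the direction of $h$ gives
\begin{equation}\label{eq:horn}
 \sum_jQ(|h|^2\kappa_j)w_j^2\ge0,\qquad Q(x)=1-2J_0(\sqrt x)+2J_0(2\sqrt x),
\end{equation}
where $J_0$ is the Bessel function.

Let $D=0.685$. Then $D=D_s^*$ with $s=2\sqrt{c/D}-a/D-b=0.068799\ldots$, and $d_2\kappa_c=a/D-\sqrt{c/D}=0.16680\ldots$. Put $M(y)=6\big(1-\tau K(y\kappa_c)\big)$. Since $M(0)=1$ and $M(1)>-0.541$, inequality \eqref{eq:Kbound} gives
\begin{equation}\label{eq:M}
 M(y)\ge1-1.541\,\big(y(2-y)\big)^+ .
\end{equation}
Choose $|h|^2\kappa_c=2.47$. We claim that $Q(2.47y)\le M(y)$ for all $y\ge0$. By \eqref{eq:horn}, this implies $\tau\Lambda\le1$ and finishes the proof.

For $0\le y\le2$ consider
\[
 G(x)=\frac{1-Q(x)}x=\sum_{k\ge1}\frac{2(1-4^{-k})}{(k!)^2}(-x)^{k-1}.
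\]
On $[0,5]$ the series for $G''$ alternates, starts with a positive term, and its terms decrease in modulus. So $G$ is convex there. To five decimals, $G(2.5)=0.62094$ and $G'(2.5)=-0.25220$. The tangent line gives $G(x)\ge1.251-0.2523x$ on $[0,5]$. Therefore
\[
 1-Q(2.47y)\ge y(3.089-1.540y)\ge1.541\,y(2-y),
\]
and the claim follows from \eqref{eq:M}.

For $2\le y\le2.5$, the number $t=\sqrt{2.47y}$ lies in $[2,2.5]$. There
\[
 J_0(2t)\le J_0(5)<-0.17<J_0(2.5)\le J_0(t),
\]
so $Q\le1\le M$.

For $y\ge2.5$ we use $|J_0|\le0.403$ on $[2,\infty)$, which gives $Q\le2.62$. On $[0,a/d_1)$ the function $1/K$ is convex with minimum at $\kappa_c$, and $K\le0$ beyond this interval. Hence $K\le K(2.5\kappa_c)<7.21$, and so $M>2.75$.
\end{proof}

\section{Discussion and conclusions}\label{se:concl}

{\bf Sharpness of the threshold.}
For the unilateral source, the equation $\tau\Lambda=1$ replaces the linear stability analysis. It differs from the criterion for $-\tau v$ only by the constraint $w\ge0$. The source always enlarges the Turing region. However, \eqref{eq:Dstar} and \eqref{eq:strict} show that under \eqref{eq:ass} it never reaches the ratio $a^2/c<1$.

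{\bf Robustness under smoothing.}
In the case study, the linear thresholds of the approximations in \cite{VJKR} tend to values between $0.53$ and $0.71$ as $\varepsilon\to0$. By Theorem~\ref{th:main}, this disagreement is confined to amplitudes of order $\varepsilon$. At $D=0.65$, perturbations in $\cC$ of size $\varepsilon/\rho$ grow to a size independent of $\varepsilon$, even for linearly stable approximations. At $D=0.70$ and for small $\varepsilon$, all small solutions end up within $O(\varepsilon)$ of zero, even for linearly unstable approximations.

{\bf Comparison with the linear term.}
The critical ratio of $-\tau v$ is the best upper bound valid on all planar domains, but no domain attains it and convex domains do not approach it. In the case study, the ground state is exponentially stable for $0.685<D<0.71$. Patterns in that range therefore cannot develop from arbitrarily small perturbations.

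{\bf Remaining questions.}
We have not treated the borderline case $D=\Dc$. For nonlinear $f$ and $g$ we prove that solutions leave the ground state, but their approach to stationary patterns is proved only in the setting of Theorem~\ref{th:sat}. The irregular shape of the fully developed spots reported in \cite{VJKR} remains a numerical observation.

\end{document}
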